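\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Enriques surfaces over the projective line]
{A smooth family of Enriques surfaces over the projective line in
characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a smooth projective family of Enriques surfaces over
$\bbP^1_{\bbF_2}$ in which two fibres are supersingular and all the others
are ordinary. This answers a question of Baudin, Patakfalvi and Zhang. It
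shows that a smooth family of varieties with trivial canonical bundle over
$\bbP^1$ need not be isotrivial when its general fibre is globally
$F$-split. We also prove that a generically ordinary family of Enriques
surfaces over $\bbP^1$ cannot have exactly one supersingular fibre.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an Enriques surface in characteristic 2 with
$H^1(X,\calO_X)\ne 0$. Its canonical bundle is trivial. It is called
{\it ordinary} (or {\it singular}) if the Frobenius map is bijective on
$H^1(X,\calO_X)$, and {\it supersingular} otherwise. The ordinary Enriques
surfaces are exactly the globally $F$-split ones. Baudin, Patakfalvi and
Zhang ask whether there is a smooth family of Enriques surfaces over
$\bbP^1_{\bbF_2}$ with globally $F$-split general fibre and a supersingular
special fibre (\cite{BPZ}, Remark 1.6). We show that there is.

\subsection{Main Theorem}\label{main}
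{\it There is a smooth projective morphism $f:\calX\to\bbP^1_{\bbF_2}$ whose
geometric fibres are Enriques surfaces, such that
\begin{itemize}
\item[(i)] the fibres over $\bbP^1\setminus\{0,\infty\}$ are ordinary;
\item[(ii)] the fibres over $0$ and $\infty$ are supersingular, and are
birational to the surface
\[\xi^2=tx^4+x+t^7.\]
\end{itemize}
The number of supersingular fibres is the least possible: if a smooth
projective family of Enriques surfaces over the projective line has
ordinary generic fibre and a supersingular geometric fibre, then it has at
least two supersingular geometric fibres.}

\medskip
Over the complex numbers every smooth family of Enriques surfaces over a
complete curve is isotrivial, because the moduli space is quasi-affine by
Borcherds \cite{Bo}. In positive characteristic Moret-Bailly \cite{MB} found
non-isotrivial families of abelian surfaces over $\bbP^1$, all of whose
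fibres are supersingular. By \cite{BPZ}, Theorem A, a smooth projective
family of $d$-dimensional varieties with trivial canonical bundle over
$\bbP^1$ is isotrivial as soon as one fibre has
$H^d(W\calO)\otimes\bbQ\ne0$. Our theorem shows that this hypothesis cannot
be replaced by global $F$-splitting.

\section{Enriques surfaces in characteristic 2}

\subsection{Known facts}\label{known}
We refer to \cite{BM} and \cite{CD}, Chapter 1. Enriques surfaces are the
smooth projective surfaces with $K_X\equiv0$ and $\chi(\calO_X)=1$. The
lattice $\Num(X)$ is even and unimodular of signature $(1,9)$, and
$h^1(\calO_X)\le1$. If $X$ is ordinary, then $\Pic^\tau_X\cong\mu_2$,
$H^0(X,T_X)=0$ and $h^1(\Omega_X^1)=10$. In a smooth family of Enriques
surfaces, $\Pic^\tau$ is finite and flat of order 2, and $\Pic/\Pic^\tau$ is
a local system whose stalks are the lattices $\Num$ of the geometric fibres
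(\cite{EHS}, see also \cite{Sc}).

By an {\it RDP Enriques surface} we mean a normal projective surface with at
most rational double points whose minimal resolution is an Enriques surface.
We call it ordinary or supersingular if its resolution is.

\subsection{Double covers}\label{covers}
We treat separable and inseparable double covers together, by letting
$\bbZ/2$ degenerate to $\alpha_2$. For intersections of three quadrics this
was done by Bombieri and Mumford \cite{BM}, see also \cite{Li}. We need a
weighted version.

Let $S$ be an $\bbF_2$-algebra and $a,c,\mu\in S$. Let
$G=\Spec S[\epsilon]/(\epsilon^2+a\epsilon)$, a subgroup scheme of the
additive group. Take coordinates $(\sigma,s,y,\eta)$ on $\bbP(1,1,2,4)$ and
put
\begin{equation}\label{inv}
\begin{aligned}
t&=s^2+as\sigma, & x&=\sigma y+st,\\
q&=y^2+aty+c\sigma x+\mu\sigma^2t,\qquad & \xi&=\sigma\eta+sq.
\end{aligned}
\end{equation}
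These forms have degrees $2,3,4,5$. The formula
\begin{equation}\label{action}
(\sigma,s,y,\eta)\mapsto
(\sigma,\ s+\epsilon\sigma,\ y+\epsilon t,\ \eta+\epsilon q)
\end{equation}
fixes $t,x,q,\xi$ and $\eta^2+aq\eta$, and defines an action of $G$. We have
\begin{equation}\label{ident}
\begin{aligned}
\sigma^2(y^2+aty)&=x^2+a\sigma tx+t^3,\\
\sigma^2(\eta^2+aq\eta)&=\xi^2+a\sigma q\xi+tq^2.
\end{aligned}
\end{equation}

Let $Y$ be the hypersurface defined by an invariant form
$F=\eta^2+\cdots$ of degree 8. It is covered by the invariant affine open
sets $\sigma\ne0$, $t\ne0$ and $q\ne0$. On these the functions
\[\zeta_1=s/\sigma,\quad \zeta_2=y/t,\quad \zeta_3=\eta/q\]
transform by $\zeta_i\mapsto\zeta_i+\epsilon$. So $G$ acts freely, and
$\pi:Y\to\bar X=Y/G$ is a $G$-torsor, with $1,\zeta_i$ a local basis of
$\pi_*\calO_Y$. The quotient $\bar X$ is the $\Proj$ of the ring of
invariants. It is flat over $S$, its formation commutes with base change,
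and $(\sigma^4:t^2:q)$ maps it finitely to $\bbP^2_S$.

\subsection{Lemma}\label{criterion}
{\it Let $S$ be an algebraically closed field. Assume that $\bar X$ is
normal and is not birational to an irrational ruled surface. Then $\bar X$
is an RDP Enriques surface. It is ordinary if $a\ne0$ and supersingular if
$a=0$.}

\begin{proof}
Since $8=1+1+2+4$, the surface $Y$ is Cohen--Macaulay with
$\omega_Y\cong\calO_Y$, and $h^i(\calO_Y)=1,0,1$ for $i=0,1,2$. The map
$\pi$ is flat with trivial relative dualizing sheaf. Hence $\bar X$ is
Gorenstein and $K_{\bar X}\equiv0$. The cocycle $(\zeta_i-\zeta_j)$ defines
a class $\gamma\in H^1(\bar X,\calO_{\bar X})$, which is the class of an
extension
\[0\to\calO_{\bar X}\to\pi_*\calO_Y\to\calO_{\bar X}\to0.\]
Thus $\chi(\calO_{\bar X})=1$, and $\gamma\ne0$ because $h^0(\calO_Y)=1$.
Since $\zeta_i^2+a\zeta_i$ is invariant, the Frobenius map sends $\gamma$ to
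$a\gamma$.

On the minimal resolution $X$ we have $K_X\equiv-Z$, where $Z\ge0$ is
exceptional. Suppose $Z\ne0$. Then $X$ has negative Kodaira dimension, so it
is rational by our assumption. This gives
$\chi(\calO_X)=\chi(\calO_{\bar X})$, so the singularities are rational.
Being Gorenstein, they are rational double points, contrary to $Z\ne0$.
Therefore $Z=0$, the singularities are rational double points, $K_X\equiv0$
and $\chi(\calO_X)=1$. Finally, $\gamma$ spans $H^1(X,\calO_X)$, which gives
the last assertion.
\end{proof}

\subsection{Lemma}\label{special}
{\it Over an algebraically closed field, let $a=c=\mu=0$ and
$F=\eta^2+\sigma^5x$. Then $\bar X$ is a supersingular RDP Enriques surface,
birational to $\xi^2=tx^4+x+t^7$.}

\begin{proof}
On the chart $\sigma=1$ the invariants are generated by $t,x,\xi$. By
\eqref{ident} we have $q=x^2+t^3$ there, and the equation of $\bar X$ is
$\xi^2+tq^2+x=0$. This is the stated equation. Its partial derivative in $x$
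is 1, so the chart is smooth. Its preimage in $Y$ is the affine plane
$\eta^2=y+s^3$. In particular $\bar X$ is unirational.

Next consider the affine cone over the chart $t\ne0$. Here $q=y^2$, and
$\theta=t\eta+yq$ is invariant. Since $s=(x+\sigma y)/t$ and
$\eta=(\theta+yq)/t$, the invariants are generated by
$\sigma,t^{\pm1},x,q,\theta$. They satisfy
\[x^2=t^3+\sigma^2q,\qquad \theta^2=q^3+t^2\sigma^5x.\]
Along $\sigma=0$ the jacobian determinant of these equations with respect to
$t,q$ is $t^2q^2$. So they define a smooth threefold near the points with
$\sigma=0$ and $q\ne0$. The cone is a closed subscheme of it of pure
dimension 3, hence is smooth at those points. Moreover $x/t$ is a unit of
degree 1 there, so $\bar X$ itself is smooth at the corresponding points.

Only the finitely many points with $\sigma=tq=0$ remain. As $\bar X$ is
Cohen--Macaulay, it is normal, and Lemma \ref{criterion} applies.
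\end{proof}

\subsection{Remark}
The equation in Lemma \ref{special} is that of the supersingular Enriques
surface of type $\tilde E_8$ found by Katsura, Kond\=o and Martin
\cite{KKM}.

\section{Construction of the family}

\subsection{The ordinary fibres}\label{ordinary}
Write $f_i=u^i+u^{-i}\in\bbF_2[u^{\pm1}]$ and set
\[\lambda=f_9,\qquad \mu=f_7.\]
In subsection \ref{covers} we take $S=\bbF_2[u^{\pm1}]$, $a=1$, $c=0$ and
\begin{equation}\label{F}
F=\eta^2+q\eta+\lambda t^4+\sigma^2t^3,\qquad q=y^2+ty+\mu\sigma^2t.
\end{equation}
The group $G$ is generated by the involution $\iota$ given by $\epsilon=1$.

Put $\sigma=1$ and $W=y\eta$. Then $F=0$ becomes
\begin{equation}\label{E}
E:\quad W^2+t\eta W=\eta^3+\mu t\eta^2+t^3(\lambda t+1)\eta.
\end{equation}
Over the $t$-line this is a rational elliptic surface with
\[\Delta=t^{10}(\lambda t+1)^2,\qquad j=t^2/(\lambda t+1)^2.\]
The map $(y,\eta)\mapsto(y+t,\eta+q)$ is the translation by the 2-torsion
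point $T=(0,0)$. So $Y$ is birational to the pull-back of $E$ by $t=s^2+s$,
and $\iota$ is the deck transformation followed by the translation by $T$.
This way of producing Enriques surfaces is due to Kond\=o \cite{Kon}; for
characteristic 2 see \cite{Ma}.

\subsection{Lemma}\label{gm}
{\it Every geometric fibre of $\bar X\to\Spec\bbF_2[u^{\pm1}]$ is an
ordinary RDP Enriques surface.}

\begin{proof}
We work in one geometric fibre. Only two points of $Y$ have $\sigma=s=0$.
Any other singular point satisfies $\partial F/\partial\eta=q=0$ and
$\partial F/\partial y=t\eta=0$. If $t=0$, then $y=\eta=0$. If $t\ne0$, then
$\eta=q=0$ and $\lambda t+\sigma^2=0$. In both cases there are finitely many
solutions. Hence $Y$ is normal, and so is $\bar X$.

The surface $\bar X$ has a pencil of curves of genus 1 with $j$-invariant
$t^2/(\lambda t+1)^2$, which is non-constant for every value of $\lambda$.
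On an irrational ruled surface the generic member of such a pencil would
dominate the base of the ruling. It would then be isogenous to a constant
elliptic curve, which is impossible. Now apply Lemma \ref{criterion}.
\end{proof}

\subsection{Lemma}\label{rank}
{\it Let $K$ be a finite extension of $\bbF_2(u)$ over which the minimal
resolution $X_K$ of $\bar X_K$ is smooth. Then the line bundles defined over
$K$ span $\Num(X_{\bar K})\otimes\bbQ$.}

\begin{proof}
Put
\[\rho=\frac1{1+u^9},\qquad \beta=\frac1{1+u^7}+f_8+f_4+f_2.\]
Using $\lambda\mu=f_{16}+f_2$, we find
\begin{equation}\label{AS}
\rho^2+\rho=1/\lambda,\qquad \beta^2+\beta=1/\mu+\lambda\mu.
\end{equation}
The second identity says that $(y,\eta)=(\beta t,\,t^2/\mu)$ is a point
$P\in E(K(t))$.

We apply Tate's algorithm to \eqref{E}. At $t=0$ the auxiliary cubic
$U^3+\mu U^2$ has a double root and a simple root, and the next auxiliary
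polynomial $\mu U^2+U$ has distinct roots in $K$. So the fibre is of type
$I_2^*$, with all its components defined over $K$. At $t=1/\lambda$ the
fibre is of type $I_2$. Both components are defined over $K$, and $P$ meets
the identity component. There are no other singular fibres. By Shioda's
formula \cite{Sh}, the height of $P$ is at least $2-\frac32$. So $P$ has
infinite order.

The minimal resolution $\tilde Y$ of $Y_K$ is an \'etale double cover of
$X_K$. Its canonical bundle is trivial, so it is the minimal elliptic
surface of $E$ over $K(s)$. By \eqref{AS}, it has fibres of type $I_2^*$ at
$s=0,1$ and of type $I_2$ at $s=\rho,\rho+1$, with all components defined
over $K$. Let $D$ run through the following ten curves: a fibre, the zero
section, the section $P$, the six non-identity components over $s=0$, and
the non-identity component over $s=\rho$. The divisors $D+\iota(D)$ come
from $X_K$.

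These ten divisors are numerically independent. Indeed, $P+\iota(P)$ has
image $2P+T$ in the Mordell--Weil group, so it is independent of the zero
section and the fibre components. Of the other nine divisors, only one has
positive degree on a fibre. The seven which come from components span a
negative definite lattice orthogonal to the fibre class. This proves the
assertion.
\end{proof}

\subsection{A change of coordinates}\label{change}
The coefficients of \eqref{F} have poles at $u=0$ and $u=\infty$. To remove
them we pass to another equation. Let $u=v^8$ and let
$\Lambda=\bbF_2[v^{\pm1/2^\infty}]$, a perfect ring. Then
\[\mu=v^{56}+v^{-56},\qquad \lambda=e^2,\qquad e=v^{36}+v^{-36}.\]
We define the following elements of $\Lambda$:
\begin{equation}\label{choice}
\begin{aligned}
w&=v^{14}+v^{23/2},\qquad \tau=w^2+w,\qquad \kappa=e^{1/2}\tau,\\
r_1&=\bigl(\mu^2\tau^2+\kappa^2(\tau^2+\mu)\bigr)^{1/4},\\
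r_2&=(\tau^2r_1^2+\kappa^2r_1)^{1/4},\qquad r=r_1+r_2,\\
m_1&=\tau^2+\mu+r,\qquad m_0=r^2+\tau r+\mu\tau,\qquad d=\kappa m_0^{1/2}.
\end{aligned}
\end{equation}
For the computation we put $\sigma=1$. The new coordinates are
\begin{equation}\label{new}
s_1=s+w,\qquad y_1=y+\tau s_1+r,\qquad \eta_1=\eta+s_1m+\phi,
\end{equation}
where
\[m=m_1t_1+m_0,\qquad \phi=et^2+\kappa x_1+d.\]
Here $t_1,x_1,q_1,\xi_1$ denote the forms \eqref{inv} in the new
coordinates, taken with $(a,c,\mu)=(1,\tau,0)$. The expressions added to
$s,y,\eta$ in \eqref{new} have weighted degree at most $1,2,4$ and involve
only the preceding coordinates. So \eqref{new} homogenizes to an
automorphism of the graded ring $\Lambda[\sigma,s,y,\eta]$.

We have $t_1=t+\tau$ and $x_1=x+wt+r$. By \eqref{ident},
\begin{equation}\label{q1}
q_1=x_1^2+(t_1+\tau)x_1+t_1^3,\qquad q=x^2+tx+t^3+\mu t=q_1+m.
\end{equation}
It follows that $\iota$ sends $(s_1,y_1,\eta_1)$ to
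$(s_1+1,\,y_1+t_1,\,\eta_1+q_1)$. Thus the action keeps the form
\eqref{action}. Substituting $\eta=\eta_1+s_1m+\phi$ in \eqref{F}, we get
\[F=\eta_1^2+q_1\eta_1+m\xi_1+t_1m^2+\phi^2+\phi(q_1+m)+e^2t^4+t^3.\]
We have $\phi=et_1^2+\kappa^2+\kappa x_1+d$. We expand, using \eqref{q1} to
rewrite $\kappa^2(x_1^2+q_1)$, and then homogenize. The result is
\begin{equation}\label{normal}
\begin{aligned}
F={}&\eta_1^2+aq_1\eta_1+(m_1t_1+m_0\sigma^2)\sigma\xi_1
+(et_1^2+\kappa\sigma x_1+d\sigma^4)q_1\\
&+(g_1t_1+g_0\sigma^2)\sigma^3x_1
+b_3\sigma^2t_1^3+b_2\sigma^4t_1^2+b_1\sigma^6t_1+b_0\sigma^8,
\end{aligned}
\end{equation}
where $a=1$ and
\[
\begin{aligned}
g_1&=\kappa(\kappa+m_1), & g_0&=\kappa^2\tau+\kappa m_0,\\
b_3&=(\kappa+m_1)^2+em_1+1, & b_2&=em_0+\tau,\\
b_1&=m_0^2+\kappa^2m_1+dm_1+\tau^2,\qquad & b_0&=dm_0+\tau^3.
\end{aligned}
\]

For a unit $\nu$, take $(\sigma,\nu s_1,\nu^3y_1,\nu^7\eta_1)$ as
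coordinates, take $\nu\epsilon$ as the coordinate on $G$, and multiply $F$
by $\nu^{14}$. The forms $t_1,x_1,q_1,\xi_1$ are multiplied by
$\nu^2,\nu^3,\nu^6,\nu^7$. Both \eqref{action} and \eqref{normal} keep their
shape, and each coefficient is multiplied by a power of $\nu$. We call the
exponent its {\it weight}. The weights are listed in the next lemma, where
$\deg$ denotes the largest exponent of $v$ in an element of $\Lambda$.

\subsection{Lemma}\label{table}
{\it The coefficient $g_0$ has weight $11$ and leading term $v^{120}$. The
weights of the other coefficients, and upper bounds for their degrees, are
as follows:
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccc}
 & a & c & e & m_1 & \kappa & m_0 & d & b_3 & g_1 & b_2 & b_1 & b_0\\ \hline
\mathrm{weight} & 1 & 3 & 4 & 5 & 5 & 7 & 8 & 8 & 9 & 10 & 12 & 14\\
\deg\le & 0 & 28 & 36 & 46 & 46 & 69 & 80.5 & 84 & 88 & 105 & 127 & 149.5
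\end{array}
\]
In every column the bound is strictly less than $120/11$ times the weight.}

\begin{proof}
We have $c=\tau=v^{28}+v^{23}+v^{14}+v^{23/2}$. Hence
\[\kappa=v^{46}+v^{41}+\cdots,\qquad \tau^2+\mu=v^{46}+v^{28}+\cdots.\]
From \eqref{choice} we get $\deg r_1=168/4=42$ and $\deg r_2=140/4=35$.
Therefore $\deg(\kappa+m_1)=42$ and $\deg m_1=46$. The definitions of $r_1$
and $r_2$ give
\[m_0^2+\kappa^2m_1=r^4+\tau^2r^2+\kappa^2r+r_1^4
=\tau^2r_2^2+\kappa^2r_2,\]
which has degree 127. Since $\deg(\kappa^2m_1)=138$, we obtain
$\deg m_0=69$ and $\deg d=80.5$. In $g_0$ the term $\kappa^2\tau$ has degree
120 and the term $\kappa m_0$ has degree 115. The remaining bounds follow
from
\[\deg(em_1)=82,\quad \deg(em_0)=105,\]
\[\deg(dm_1)=126.5,\quad \deg(dm_0)=149.5.\qedhere\]
\end{proof}

\subsection{Proposition}\label{rdp}
{\it Let $n$ be sufficiently large, and let $B=\bbP^1_{\bbF_2}$ have
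coordinate $z$, where $v=z^{11\cdot2^n}$. The pull-back of the family of
Lemma \ref{gm} to $B\setminus\{0,\infty\}$ extends to a flat projective
family $\bar\calX\to B$. Its geometric fibres over $0$ and $\infty$ are the
surface of Lemma \ref{special}.}

\begin{proof}
Take $n$ such that the elements \eqref{choice} lie in
$\bbF_2[v^{\pm1/2^n}]$. We rescale \eqref{normal} by
\[\nu=v^{-120/11}=z^{-120\cdot2^n}.\]
By Lemma \ref{table}, all the coefficients, including $a$ and $c$, now
belong to $S=\bbF_2[z^{-1}]$. At $z=\infty$ the coefficient $g_0$ has the
value 1 and all the others vanish. So subsection \ref{covers} gives a flat
family over $B\setminus\{0\}$ with the required fibre at $\infty$. Over
$B\setminus\{0,\infty\}$ it is isomorphic to the original family.

The substitution $z\mapsto z^{-1}$ fixes $\lambda$ and $\mu$. Applying it,
we get an extension over $B\setminus\{\infty\}$. We glue the two families
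along $B\setminus\{0,\infty\}$. The gluing comes from an isomorphism of the
graded rings of invariants. Thus the result is the $\Proj$ of a graded
$\calO_B$-algebra of finite type, and it is projective over $B$.
\end{proof}

\section{Simultaneous resolution}

\subsection{Artin's theorem}\label{artin}
Consider a flat projective family of normal surfaces with at most rational
double points over a complete discrete valuation ring. By Artin \cite{Ar},
after a finite extension of the ring it has a {\it simultaneous resolution}.
This is a smooth proper algebraic space with a morphism to the family which
is the minimal resolution on every geometric fibre.

We need a resolution which is projective, and we cannot afford a separable
extension which raises the genus of $B$. The following proposition provides
it. The proof uses Koll\'ar's construction of flops \cite{Kol}, in the way
Liedtke and Matsumoto use it in \cite{LM}.

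\subsection{Proposition}\label{resolution}
{\it Let $B$ be a smooth curve over a perfect field, with function field
$K$. Let $\bar\calX\to B$ be a flat projective family whose geometric fibres
are RDP Enriques surfaces. Assume that the minimal resolution $X_K$ of the
generic fibre is smooth over $K$, and that $\Pic(X_K)$ spans
$\Num(X_{\bar K})\otimes\bbQ$. Then $\bar\calX$ has a simultaneous
resolution which is projective over $B$.}

\begin{proof}
Let $h\in\Num(X_{\bar K})$ come from a relatively ample line bundle on
$\bar\calX$. The lattice $h^\perp$ is negative definite, so it contains
finitely many $(-2)$-vectors. By assumption we can choose an ample divisor
$A$ on $X_K$ which is orthogonal to none of them. We also write $A$ for its
closure in any model.

{\it Step 1.} Fix a closed point $b\in B$. By subsection \ref{artin} there
are a complete discrete valuation ring $R$, faithfully flat over
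$\calO_{B,b}$ and with algebraically closed residue field, and a
simultaneous resolution $Z\to\bar\calX_R$. We claim that $Z$ can be chosen
so that $A$ is ample relative to $\bar\calX_R$.

Let $Z_0$ be the closed fibre. The specialization map
$\Num(X_{\bar K})\to\Num(Z_0)$ is an isometry between unimodular lattices of
rank 10, hence bijective. So every class on $Z_0$ has a multiple which
extends to $Z$. In particular $Z$ is a projective scheme. The exceptional
curves in $Z_0$ are $(-2)$-vectors in $h^\perp$. Thus, if $A$ is not
relatively ample, one of them, say $C$, has $A\cdot C<0$.

Let $Z_0\to Z_0'$ be the contraction of $C$. Choose a line bundle $H$ on $Z$
whose restriction to $Z_0$ comes from an ample line bundle on $Z_0'$. Since
$Z_0'$ has rational singularities, $H^1(Z_0,H^{\otimes i})=0$ for $i\gg0$.
Hence sections lift, and a power of $H$ defines a contraction $Z\to Z'$,
where $Z'$ is normal and flat over $R$ with closed fibre $Z_0'$. No curve of
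the generic fibre is contracted, since it would specialize to a multiple of
$C$ and have negative intersection with $A$. The map $Z\to\bar\calX_R$
factors through $Z'$.

At the image of $C$ the completed local ring of $Z'$ has the form
\[R[[x_1,x_2,x_3]]/(x_1x_2+\psi(x_3)).\]
This is a separable double cover of the regular ring $R[[x_1+x_2,x_3]]$. So
the $R$-linear involution $x_1\leftrightarrow x_2$ acts as $-1$ on its
divisor class group. We have $Z=\Proj\bigoplus_i\calO_{Z'}(-iA)$. It follows
that $\bigoplus_i\calO_{Z'}(iA)$ is also of finite type, and that its
$\Proj$, which we call $Z^+$, is isomorphic to $Z$ over the completed local
ring by means of the involution. Thus $Z^+$ is another simultaneous
resolution of $\bar\calX_R$. Its closed fibre is $Z_0$, and on it
$A\cdot C>0$.

Any other choice of $H$ contracts the same curve and gives the same $Z'$. So
the classes coming from $Z'$ span $C^\perp\otimes\bbQ$. The specialization
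maps of $Z$ and $Z^+$ agree on these classes and are not equal. Hence they
differ by the reflection in $C$. This reflection permutes the effective
$(-2)$-vectors of $h^\perp$ other than $C$. So passing to $Z^+$ lowers by
one the number of effective $(-2)$-vectors of $h^\perp$ on which $A$ is
negative. After finitely many steps we obtain the claim.

{\it Step 2.} Spread out $X_K$ to a simultaneous resolution over a dense
open set $B^\circ\subset B$ on which $A$ is relatively ample. Glue it to the
smooth locus of $\bar\calX\to B$. This gives a scheme $V$, smooth over $B$,
with a morphism $g:V\to\bar\calX$. Put
\[\calA=\bigoplus_{i\ge0}g_*\calO_V(iA).\]
The formation of $\calA$ commutes with flat base change.

Let $b\notin B^\circ$ and take $Z$ as in the claim. Then $V_R$ is an open
subset of $Z$ whose complement has codimension at least 2. Therefore
$\calA_R$ is the direct image of $\bigoplus_i\calO_Z(iA)$. It is of finite
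type and $\Proj\calA_R=Z$. By faithfully flat descent, $\calA$ is of finite
type and $\calX=\Proj\calA$ is smooth over $B$. This is the required
resolution.
\end{proof}

\section{Families over the affine line}

In this section $k$ is algebraically closed of characteristic 2. The use of
line bundles to rigidify Enriques surfaces comes from \cite{EHS}, and plays
a similar role in \cite{Sc}.

\subsection{Lemma}\label{descent}
{\it Let $\calX\to\bbA^1_k$ be a smooth projective family of ordinary
Enriques surfaces whose local system $\Num$ is constant. Then it is the
pull-back of another such family by the Frobenius morphism of $\bbA^1_k$.}

\begin{proof}
The Cartier dual of $\Pic^\tau$ is \'etale of order 2, so
$\Pic^\tau\cong\mu_2$. The part of the Picard scheme lying over a given
numerical class is a $\mu_2$-torsor. Since
$H^1_{\mathrm{fl}}(\bbA^1_k,\mu_2)=0$ and $\mathrm{Br}(\bbA^1_k)=0$, every
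numerical class is represented by a line bundle on $\calX$.

Let $X$ be a closed fibre and $\delta\in H^1(X,T_X)$ its Kodaira--Spencer
class. For every line bundle $L$ on $\calX$, the obstruction
$\delta\cup c_1(L|_X)\in H^2(X,\calO_X)$ vanishes. The cup product of the
classes $c_1(L|_X)\in H^1(X,\Omega^1_X)$ is the intersection form modulo 2,
which is non-degenerate of rank 10. So these classes span
$H^1(X,\Omega_X^1)$. As $\omega_X$ is trivial, Serre duality gives
$\delta=0$.

The numbers $h^0(T_X)=0$ and $h^1(T_X)=10$ are the same for all fibres.
Hence the vector field $d/dz$ on $\bbA^1_k$ lifts to a vector field on
$\calX$. The square of the lift is a vertical vector field, so it is zero.
We obtain an action of $\alpha_2$ on $\calX$ which covers the action by
translations on $\bbA^1_k$. So $\calX$ descends along the $\alpha_2$-torsor
$z\mapsto z^2$. The descended family is smooth and projective with ordinary
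fibres. Its local system $\Num$ is constant because $z\mapsto z^2$ is a
universal homeomorphism.
\end{proof}

\subsection{Proposition}\label{one}
{\it Let $\calX\to\bbP^1_k$ be a smooth projective family of Enriques
surfaces whose fibres over $\bbA^1_k$ are ordinary. Then all its closed
fibres are isomorphic.}

\begin{proof}
The local system $\Num$ is constant since $\bbP^1_k$ is simply connected.
Applying Lemma \ref{descent} repeatedly, we see that the family is trivial
over $k[z]/(z^{2^i})$ for all $i$. The fibre $X_0$ over $z=0$ has no vector
fields. So the trivializations which are the identity on $X_0$ are unique,
and hence compatible. By Grothendieck's existence theorem the family is
trivial over $k[[z]]$. Thus its geometric generic fibre is isomorphic to the
base extension of $X_0$. Enriques surfaces are minimal and not ruled.
Therefore, by the theorem of Matsusaka and Mumford \cite{MM}, every closed
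fibre is birational to $X_0$, and so isomorphic to it.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{}
Take the family $\bar\calX\to B$ of Proposition \ref{rdp}. The minimal
resolution of its generic fibre over the perfect closure of $\bbF_2(z)$ is
smooth, and it is defined over $\bbF_2(z^{1/2^i})$ for some $i$. Replacing
$n$ by $n+i$, we may assume that it is defined over $K=\bbF_2(z)$. By Lemmas
\ref{special} and \ref{gm}, all the geometric fibres are RDP Enriques
surfaces. By Lemma \ref{rank}, Proposition \ref{resolution} applies. It
gives a smooth projective family of Enriques surfaces
$f:\calX\to B=\bbP^1_{\bbF_2}$.

Property (i) follows from Lemma \ref{gm}. Property (ii) follows from
Proposition \ref{rdp} and Lemma \ref{special}.

For the last assertion, we may work over an algebraically closed field. If
the generic fibre is ordinary, then every fibre has $H^1(\calO)\ne0$ by
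semicontinuity, so it is ordinary or supersingular. If exactly one fibre
were supersingular, we could place it over $\infty$, and this would
contradict Proposition \ref{one}. \qed

\subsection{Remark}
Multiply $\calX$ by a power of an ordinary elliptic curve over $\bbF_2$. For
every $d\ge2$ this gives a smooth projective family over $\bbP^1_{\bbF_2}$
of $d$-dimensional varieties with trivial canonical bundle. Its general
fibre is globally $F$-split. The fibres over $0$ and $\infty$ are not, since
the Frobenius map is not injective on their $H^1(\calO)$. So the family is
not isotrivial.

\end{document}
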